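# Steady state, Ohm's law and Lyapunov instability for a weakly driven Lorentz gas thermostated by deterministic scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rateitschak and Klages related the Lyapunov exponents of a periodic Lorentz gas with baker map collisions to its conductivity. The existence of the steady state and the signs of these quantities have rested on simulations. We treat the same collision rule with infinitely fine alternation of the forward and backward baker map, which we model by independent signs. For all sufficiently weak fields we prove that there is a unique stationary density, that Ohm's law and the Einstein relation hold, that the largest Lyapunov exponent is positive, and that the sum of the exponents is negative and of second order in the field. The steady state is absolutely continuous, although its Kaplan–Yorke dimension is less than four.

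## I. INTRODUCTION

A particle driven by an external field reaches a steady state only if a thermostat removes the work done on it. Deterministic and time-reversible thermostats connect the resulting transport coefficients to Lyapunov exponents [1,2]. For the Gaussian thermostated Lorentz gas in a weak field this connection is a theorem. Chernov, Eyink, Lebowitz and Sinai constructed the steady state and proved Ohm's law and the Einstein relation [3]. Chernov and Dolgopyat did the same for walls that reset the energy to a fixed level [4]. In both models the collision map is a two-dimensional perturbation of a dispersing billiard.

Thermostating by deterministic scattering [5,6] instead lets the energy fluctuate, by applying a baker map to the angle and speed at each collision. Rateitschak and Klages [7] computed the Lyapunov spectrum of this model and found a negative sum. They derived the sum rule $\sigma=-T\sum_i\lambda_i/\varepsilon^2$, and they took the noninteger Kaplan–Yorke dimension as evidence for a fractal attractor. No regime of linear response was detected in the simulations of Ref. [6]. We know of no proof that this model has a steady state. The methods of Refs. [3,4] do not apply, because the speed is an unbounded third variable and slow trajectories are strongly bent by any field.

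The collision rule switches between the baker map and its inverse on very short arcs of the disk. According to Ref. [6], these arcs should ideally be infinitely fine. We model this ideal case by an independent fair choice at each collision. Stationary densities for random compositions of nearly conservative maps have been obtained by Brown, Lee, Obata and Ruan [8], and spectral gaps by DeWitt and Dolgopyat [9]; see also Ref. [10]. These works concern diffeomorphisms of compact manifolds with expansion on average. Our maps are discontinuous, and in equilibrium the differential of the speed spans an invariant covector direction with zero growth rate, so the expansion hypothesis of Ref. [9] fails. We borrow from Refs. [8,9] the idea that transversality damps high frequencies.

In this work we show that the field itself supplies the missing transversality, at a cost that is only logarithmic in its strength. We first state the result and analyze functions that are almost invariant under the dynamics. We then apply this analysis in equilibrium and in nonequilibrium.

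## II. EQUATIONS OF MOTION AND MAIN RESULT

Unit disks form a triangular lattice with spacing $2+w$, where $0<w<4/\sqrt3-2$. This includes the value $w\simeq0.2361$ of Ref. [7]. A particle of unit mass moves in the field $\varepsilon\mathbf e$, where the unit vector $\mathbf e$ points to a nearest neighbor.

A state at a disk is $z=(\beta,p,y)$. Here $\beta$ is the position on the circumference, $p\in(-1,1)$ is the tangential component of the unit velocity, and $y=Y(v)$ encodes the speed,

$$Y(v)=\sqrt{\frac{2}{\pi T^3}}\int_0^v u^2e^{-u^2/2T}\,du .\tag{1}$$

We write $x=|p|$ and $s=\operatorname{sign}p$. Normalized Lebesgue measure in $z$ is denoted by $\mu$, and norms refer to $L^2(\mu)$ unless indicated.

The flight map $\Phi$ takes an outgoing state to the next incoming state, whose variables carry the subscript 1. The flight lasts a time $\tau$ and has displacement $\Delta$ along $\mathbf e$. The baker map fixes $\beta$ and $s$ and acts as

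$$B(x,y)=\big(2x-b,\ (y+b)/2\big),\qquad b=\lfloor2x\rfloor .$$

It shifts the combined binary digits of $y$ and $x$. The dynamics is

$$z_{n+1}=B^{\omega_n}\Phi z_n,\qquad\omega_n=\pm1 .\tag{2}$$

In Ref. [6] the sign $\omega_n$ is fixed by $s$ and the parity of $\lfloor10^8\beta\rfloor$. Here the $\omega_n$ are independent and fair. The reversal $I(\beta,p,y)=(\beta,-p,y)$ satisfies $I\Phi I=\Phi^{-1}$ and $IBI=B$.

Put $L=\lfloor\log_2(1/\varepsilon)\rfloor$. Positive constants $c,C$ may depend on $w$ and $T$, but not on $\varepsilon$.

**Theorem.** *There is $\varepsilon_0>0$ such that the following hold for $0<\varepsilon<\varepsilon_0$.*

1. *Equation (2) has exactly one stationary probability density $\varrho$. It is ergodic and positive almost everywhere, all moments of the speed are finite, and*
$$\|\varrho-1\|_{L^r}\le C_r\,\varepsilon L^5\qquad(1\le r<2).\tag{3}$$
*Time averages converge for $\mu$-almost every initial state and almost every sign sequence.*

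2. *The mean velocity along $\mathbf e$ is $\sigma\varepsilon$, with*
$$\sigma=\frac DT+O\big(e^{-c\sqrt L}\big),\tag{4}$$
*where $D>0$ is the equilibrium diffusion coefficient.*

3. *The four Lyapunov exponents exist and are almost surely constant. They and the Kaplan–Yorke dimension satisfy*
$$\lambda_1\ge c,\qquad\sum_i\lambda_i=-\frac{\sigma\varepsilon^2}{T}<0,\qquad c\,\varepsilon^2\le4-D_{KY}\le C\varepsilon^2 .\tag{5}$$

4. *The mean phase space contraction per collision equals the mutual information between $\omega_n$ and $z_{n+1}$.*

## III. PHASE SPACE VOLUME CONTRACTION AND A QUADRATIC FORM

Every straight line meets the interior of a disk. By compactness, every segment of some fixed length $\ell_0$ enters a disk to a fixed positive depth. A parabola turns by less than $\pi$, so a long arc would contain a nearly straight piece of length $\ell_0$. Flights therefore have uniformly bounded length. The velocity is affine in time, so the mean speed during a flight is at least $v/3$. Hence

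$$|\Delta|\le C,\qquad\tau\le C/v,\qquad v_1^2=v^2+2\varepsilon\Delta .\tag{6}$$

The shape of a flight depends on $\varepsilon$ and $v$ only through $\eta=\varepsilon/v^2$. For a straight flight of length $\ell$, with $q=\sqrt{1-p^2}$, the billiard derivative is [11]

$$A=\frac{\partial(\beta_1,p_1)}{\partial(\beta,p)}=-\begin{pmatrix}(\ell+q)/q_1&\ell/(qq_1)\\ \ell+q+q_1&(\ell+q_1)/q\end{pmatrix}.\tag{7}$$

None of its entries vanishes.

Flights preserve the flux measure $v^2\,dv\,dp\,d\beta$, and $B$ preserves $\mu$. By Eqs. (1) and (6), the Jacobian of one step is $e^{-\varepsilon\Delta/T}$, in agreement with Ref. [7]. The operators

$$(Uf)(\Phi z)=e^{\varepsilon\Delta(z)/2T}f(z),\qquad Vf=f\circ B^{-1}$$

are therefore unitary. We measure the failure of a real function $f$ to be invariant by

$$\mathcal E(f)=\|VUf-f\|^2+\|V^{-1}Uf-f\|^2 .$$

Given $f$, we write $h=Uf$ and $\nu=(f^2+h^2)\mu$. The operator $V$ exchanges $f$ and $h$ up to a total error $\sqrt{\mathcal E(f)}$. Thus $V^2$ moves each of them by at most $2\sqrt{\mathcal E(f)}$, and for every set $S$,

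$$\big|\sqrt{\nu(B^kS)}-\sqrt{\nu(S)}\big|\le|k|\sqrt{\mathcal E(f)} .\tag{8}$$

Let $S_d=\{2^{-d-1}\le y<2^{-d}\}$ and $\Omega=\{y\ge1/4\}$, and let $\|\cdot\|_\Omega$ be the $L^2$ norm on $\Omega$. Since $B^{-1}S_{d+1}\subset S_d$ and $BS_0\subset\Omega$,

$$\nu(S_{d+k})\le2\nu(S_d)+2k^2\mathcal E(f),\qquad\nu(S_d)\le C\|f\|_\Omega^2+C(1+d)^2\mathcal E(f).\tag{9}$$

**Lemma 1.** *At $\varepsilon=0$, any two functions $\psi,\psi'$ of $(\beta,s)$ satisfy*

$$\inf_{\alpha\in\mathbb R}\|\psi-\alpha\|^2\le C\int|\psi(\beta,s)-\psi'(\beta_1,s_1)|^2\,d\mu .$$

*Proof.* Each $(\beta,s)$ is the start of a flight with no tangency and with $p,p_1\ne0$. By Eq. (7), $(\beta,\beta_1)$ are coordinates near this flight. The integral therefore bounds the variance of $\psi(\cdot,s)$ on an arc around $\beta$. Finitely many overlapping arcs cover the circle, so it bounds the variance on the whole circle. The same holds for $\psi'$. All four pairs $(s,s_1)$ occur near the head-on flight to a nearest neighbor, so the integral also bounds the differences between the four mean values. ∎

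## IV. ALMOST INVARIANT FUNCTIONS

In this section we consider a sequence of pairs $(\varepsilon,f)$ with

$$\|f\|=1,\qquad f=0\ \text{ where } v^2<\sqrt\varepsilon,\qquad\mathcal E(f)\to0 .\tag{10}$$

Either $\varepsilon\to0$ through positive values, or $\varepsilon=0$ throughout. In the second case we choose $L\to\infty$ so fast that averaging over dyadic $y$-intervals of length $2^{-L}$ changes $f$ by $o(1)$, and we replace $f$ by this average.

Let $\Pi_K$ be the average over dyadic cubes of side $2^{-K}$ in the rescaled coordinates

$$(u_1,u_2,u_3)=(\beta/2\pi,\ p,\ 2^Ly).$$

A quantity is called *negligible* if its upper limit along the sequence tends to zero as $\delta\to0$, or as $K\to\infty$.

**Proposition 2.** *(a) The $\nu$-measure of the set where $x$ or $y$ lies outside $[\delta,1-\delta]$ is negligible. (b) The norms $\|f-\Pi_Kf\|$ and $\|h-\Pi_Kh\|$ are negligible.*

### A. Extreme speeds and angles

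The measure $\nu$ has mass 2, and by Eq. (8) it is $B$-invariant up to $o(1)$. This gives a counting rule. If no point lies in more than $C$ of the sets $B^{-k}S$, $0\le k<R$, then $\nu(S)\le2C/R+o(1)$.

On $\{y<2^{-d},\ 2^{-i-1}\le x<2^{-i}\}$, each of the first $d$ applications of $B^{-1}$ halves $x$. The images are thus disjoint. The same applies to $1-x$ and $1-y$. For fixed $\delta_0>0$ it follows that

$$\nu\{y<\delta,\ x\ge\delta_0\}\quad\text{and}\quad\nu\{y>1-\delta,\ x\le1-\delta_0\}\quad\text{are negligible.}\tag{11}$$

*Fast particles.* Follow a state with $y>1-\delta$ under $B^{-1}\Phi$. Each step multiplies $1-y$ by at most 3 and preserves $f^2\mu$ up to $o(1)$.

There are constants $k_0,\delta_0$ such that one of the first $k_0$ incoming states has $x\le1-\delta_0$. Otherwise all these collisions would be nearly tangential, both before and after scattering. The flights between them are nearly straight and have length at least $w$. The path would then stay close to a segment of length $\ell_0$ and enter a disk.

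The $f^2$-mass of $\{y>1-\delta\}$ is therefore at most $k_0\,\nu\{y>1-3^{k_0}\delta,\ x\le1-\delta_0\}+o(1)$, which is negligible. So is the $h^2$-mass, since $\Phi$ changes $1-y$ by a factor $1+o(1)$.

*Slow particles.* On the support of $f$ we have $\eta\le\sqrt\varepsilon$, and $\Phi$ changes $y$ by a factor $1+o(1)$. By Eq. (11), it suffices to treat flights with $y<2\delta$ and $x,x_1<\delta_0$, for a small constant $\delta_0$.

Such a flight is close to the head-on flight to one of finitely many disks $\mathbf a$. Ignore the other disks. By Eq. (7) and the implicit function theorem, there is an analytic function $\beta_{\mathbf a}(\eta)$ that gives the start of the flight with $p=p_1=0$. By reversibility, this flight ends at $\beta_{-\mathbf a}(\eta_1)$. Put

$$\phi=\beta-\beta_{\mathbf a}(\eta),\qquad\phi_1=\beta_1-\beta_{-\mathbf a}(\eta_1).$$

The pair $(\phi_1,p_1)$ vanishes when $(\phi,p)$ does. It is therefore obtained from $(\phi,p)$ by a matrix close to $A$. Since $A$ has no zero entry, at least one of $|p/\phi|$ and $|p_1/\phi_1|$ lies in a fixed interval $[1/\kappa,\kappa]$. Thus $z$ or $\Phi z$ belongs to

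$$W=\big\{y<4\delta,\ \eta\le2\sqrt\varepsilon,\ \ 1/\kappa\le x/|\beta-\beta_{\mathbf a}(\eta)|\le\kappa\ \text{ for some }\mathbf a\big\}.$$

Fix $R$, take $\delta$ small, and follow a point of $W$ under $B^{-k}$ for $k<R$. The angle $\beta$ is fixed and $x$ is multiplied by $2^{-k}$. Since $Y(v)\sim cv^3$, the parameter $\eta$ is multiplied by $2^{-2k/3}$, up to a factor close to 1.

By analyticity, $\beta_{\mathbf a}(\eta)-\beta_{\mathbf a}(0)$ either vanishes identically or behaves like a constant times $\eta^m$, with $m$ a positive integer. Except for a bounded number of $k$, one of the two terms $\beta-\beta_{\mathbf a}(0)$ and $\beta_{\mathbf a}(\eta)-\beta_{\mathbf a}(0)$ is at least twice as large as the other. The ratio defining $W$ is then comparable to a fixed multiple of $2^{-k}$ or of $2^{(2m/3-1)k}$.

Because $2m/3\ne1$, the number of visits to $W$ is bounded independently of $R$. The counting rule shows that $\nu(W)$ is negligible, and hence so is $\nu\{y<\delta\}$.

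Finally, $B^d$ maps $\{x<2^{-d}\}$ onto $\{y<2^{-d}\}$, and likewise for $1-x$ and $1-y$. This proves (a).

### B. Separation of scales by the baker map

We use the Haar decomposition of $L^2(\mu)$. A function has *level* $(k_1,k_2,k_3)$ if it depends only on $s$ and on the first $k_1,k_2,k_3$ binary digits of $\beta/2\pi,x,y$, and if it changes sign when the last of these digits is flipped in any coordinate with $k_i\ge1$. Put $(j_1,j_2,j_3)=(k_1,k_2,k_3-L)$. Then $\Pi_K$ projects onto $\max_i j_i\le K$.

Composition with $B$ fixes $k_1$, raises $k_2$ by one if $k_2\ge1$, and lowers $k_3$ by one if $k_3\ge2$. Composition with $B^{-1}$ raises $k_3$ by one if $k_3\ge1$. For fixed $K$, consider the four sets of levels

$$\begin{gathered}\{k_2\ge1,\ |j_1-j_2|<K\},\qquad\{k_3\ge1,\ |j_1-j_3|<K\},\\ \{k_2\ge1,\ k_3>L,\ |j_2-j_3|<K\},\qquad\{1\le k_2\le K\}.\end{gathered}\tag{12}$$

For any fixed $R$ and large $L$, each set has $R$ disjoint translates under powers of $V^{2K}$. Since $V^2f=f+o(1)$, the component of $f$ in each set has squared norm at most $1/R+o(1)$. It is therefore $o(1)$, and the same holds for $h$.

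Let $f_{ij}$ be the component of $f$ on which $j_i=j$ and the other two indices are at most $j-K$. We have shown that

$$f=\Pi_Kf+\sum_{i=1}^3\sum_{j>K}f_{ij}+o(1),\tag{13}$$

and likewise for $h$. In direction $i$, the function $f_{ij}$ is constant on dyadic intervals of length $2^{-j}$ and has mean zero on those of length $2^{1-j}$. In the other two directions it is constant on dyadic intervals of length $2^{K-j}$. For $\varepsilon=0$ there are no components with $i=3$.

### C. Transversality of the free flight

Let

$$G=\{\delta\le y\le1-\delta,\ \ \delta\le x\le3/4,\ \ x_1\le1-\delta\}.$$

In this subsection constants may depend on $\delta$. Split $G$ into a bounded number of pieces $G'$, each with a fixed target disk and with $(\beta,p)$ in a small fixed square.

On the product of this square with the range of $y$, the flight to the target disk defines a map $\Psi$ that extends $\Phi|_{G'}$. In the coordinates $u$ its $C^2$ norm is bounded, and

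$$d\Psi=\begin{pmatrix}A&0\\ \theta\,\nabla\Delta_0&1\end{pmatrix}+O(\varepsilon),\qquad\theta=2^L\varepsilon\,\frac{dY}{d(v^2/2)} .\tag{14}$$

Here $\Delta_0$ is the equilibrium displacement, and the factors of $2\pi$ are absorbed in $A$ and $\nabla$. The triangular form shows that $\Psi$ is uniformly bi-Lipschitz if the square is small.

For $\varepsilon>0$ we have $c\le\theta\le C$, and $\nabla\Delta_0$ does not vanish on the relevant flights. Indeed, with $\mathbf t$ the unit tangent of a disk,

$$d\Delta_0=(\mathbf e\cdot\mathbf t_1)\,d\beta_1-(\mathbf e\cdot\mathbf t)\,d\beta .$$

This vanishes only if the normals at both ends are parallel to $\mathbf e$. A flight leaving such a point with $x\le3/4<1/(1+w)$ hits the nearest neighbor straight ahead. It does so at a point with normal parallel to $\mathbf e$ only if $x=0$.

By compactness we may thus choose the squares so that **each row of $d\Psi$ has two entries bounded away from zero** on each piece. For $\varepsilon=0$ only the first two rows are needed.

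We also use the following fact. For any coordinate box $Q$, a line parallel to a coordinate axis meets $G'\cap\Psi^{-1}Q$, or $\Psi(G'\cap Q)$, in at most $C$ intervals. The reason is that flights are parabolas and only finitely many disks are within reach. In the variables $(\cos\beta,\sin\beta,p,v)$ these sets belong to a fixed semialgebraic family, and the fibers of such a family have a bounded number of components [12]. The monotone substitution $y=Y(v)$ does not change this number.

For $g=f_{ij}$ and $g'=h_{i'j'}$ we claim that

$$|\langle U1_{G'}g,g'\rangle|\le C\min\big\{2^{-|j-j'|/2},\ 2^{(|j-j'|-K)/2}\big\}\,\|g\|\,\|g'\| .\tag{15}$$

The left side is the absolute value of $\int_{G'}a\,g\,(g'\circ\Psi)\,d\mu$, with the Lipschitz weight $a=e^{-\varepsilon\Delta/2T}$.

*First bound.* Suppose $j\ge j'$; the other case follows by using $\Psi^{-1}$. Integrate along dyadic intervals of length $2^{1-j}$ in direction $i$. The function $g'$ is constant on cubes $Q$ of side $2^{-j'}$. Since $g$ has mean zero, the intervals contained in a single set $G'\cap\Psi^{-1}Q$ contribute at most $C2^{-j}\|g\|\|g'\|$ in total.

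Each such set has diameter at most $C2^{-j'}$. On each line it meets at most $C$ of the remaining intervals. These intervals thus cover a part of it of volume at most $C2^{-j-2j'}=C2^{j'-j}|Q|$. The Cauchy–Schwarz inequality gives the first bound. This argument also applies to $g'=\Pi_Kh$, with $j'=K$.

*Second bound.* Choose a direction $l\ne i$ with $|\partial_l\Psi_{i'}|\ge c$. On a dyadic segment $J$ of length $2^{K-j}$ in direction $l$, the function $g$ is constant. Cut $J$ at the points where $\Psi_{i'}\in2^{1-j'}\mathbb Z$. The resulting subsegments have length at most $C2^{-j'}$.

A *column* is a set defined by dyadic intervals of length $2^{K-j'}$ in the two coordinates other than $i'$. In a column, $g'$ depends on $u_{i'}$ alone. Consider a complete subsegment that lies in $G'$ and is mapped into one column. Changing variables to $\Psi_{i'}$ and using the zero mean of $g'$, we bound the integral of $a\,g'\circ\Psi$ over it by $C2^{-j'}\int|g'\circ\Psi|$.

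The curve $\Psi(J)$ meets at most $C(1+2^{j'-j})^2$ columns, and each column accounts for at most $C$ of the remaining subsegments that meet $G'$. These subsegments fill a fraction of $J$ of at most

$$C(1+2^{j'-j})^2\,2^{j-j'-K}\le C\,2^{|j-j'|-K}.$$

Applying the Cauchy–Schwarz inequality on each $J$, and then over all $J$, proves the second bound.

The sum of the minimum in Eq. (15) over $j-j'$ is at most $C2^{-K/4}$. Equation (13) and Schur's test therefore give

$$\big|\langle1_Gf,(1-\Pi_{2K})f\rangle\big|=\big|\langle h,U1_G(1-\Pi_{2K})f\rangle\big|\le C2^{-K/4}+o(1).$$

By part (a), the $f^2$-mass of $\{x\le3/4\}\setminus G$ is negligible. The indicator of $\{x\le3/4\}$ commutes with $\Pi_{2K}$. Letting first $K\to\infty$ and then $\delta\to0$, we find that $\|1_{\{x\le3/4\}}(1-\Pi_{2K})f\|$ is negligible.

For fixed $r$ we have $f\circ B^{2r}=f+o(1)$, and composition with $B^{2r}$ maps the range of $\Pi_K$ into that of $\Pi_{K+2r}$. The same conclusion therefore holds on the dyadic set $B^{-2r}\{x\le3/4\}$. For $r<R$ these sets cover everything except $\{x>1-4^{-R}\}$, whose mass is negligible as $R\to\infty$. This proves (b) for $f$. It follows for $h$ from $h=Vf+o(1)$. ∎

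## V. EQUILIBRIUM

Let $P_\varepsilon\varphi=\frac12(\varphi\circ B\Phi+\varphi\circ B^{-1}\Phi)$. At $\varepsilon=0$ the measure $\mu$ is stationary. An invariant function is $B^2$-invariant and hence depends only on $(\beta,s)$. By Lemma 1 it is constant, so $\mu$ is ergodic.

Call a function *odd* if it changes sign under $\beta\mapsto\beta+\pi$. The operator $P_0$ preserves oddness, and $\Delta_0$ is odd. We claim that

$$\langle f,(1-P_0)f\rangle=\tfrac14\mathcal E(f)\ge c\|f\|^2\qquad\text{for odd }f.\tag{16}$$

Otherwise there is a sequence of odd functions satisfying Eq. (10). By Proposition 2(b) and the last set in Eq. (12), both $f$ and $h$ are within $o(1)$ of functions of $(\beta,s,y)$. An equilibrium flight does not change $y$. Applying Lemma 1 for each $y$ shows that $f$ is within $o(1)$ of a function of $y$ alone. This is impossible for an odd unit vector.

Equation (16) implies that $H=(1+P_0)/2$ has norm less than one on odd functions. Thus

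$$\chi_n=\tfrac12\sum_{k<n}H^k\Delta_0$$

converges exponentially in $L^2$ to a solution $\chi$ of $(1-P_0)\chi=\Delta_0$. We also have $|\chi_n|\le Cn$ and $|H^n\Delta_0|\le C$.

Up to boundary terms, the displacement $\sum_k\Delta_0(z_k)$ is a martingale with increments $\chi(z_{k+1})-P_0\chi(z_k)$. The martingale central limit theorem [13] gives the diffusion coefficient

$$D=\frac{\|\chi\|^2-\|P_0\chi\|^2}{2\bar\tau_0}=\frac1{\bar\tau_0}\int\Big(\tfrac12\Delta_0^2+\Delta_0\,P_0\chi\Big)d\mu,\qquad\bar\tau_0=\int\tau_0\,d\mu .\tag{17}$$

If $D=0$, the increments vanish for both signs. Then $\chi$ is $B^2$-invariant and depends only on $(\beta,s)$. In the unfolded plane, $\chi+\mathbf e\cdot\mathbf r$ takes equal values at the two ends of almost every flight. The argument of Lemma 1 makes it the same constant on all disks, which contradicts the periodicity of $\chi$. Hence $D>0$.

## VI. NONEQUILIBRIUM

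### A. A Poincaré inequality

**Proposition 3.** *For small $\varepsilon>0$, every $g\in L^2(\mu)$ with $\int_\Omega g\,d\mu=0$ satisfies*

$$\|g\|_\Omega^2\le L^4\,\mathcal E(g).\tag{18}$$

*Proof.* Otherwise there is a sequence with $\varepsilon\to0$, $\|g\|_\Omega=1$ and $\mathcal E(g)\le L^{-4}$. Put

$$d=\lfloor L/2\rfloor,\qquad F=\{y\ge2^{-d}\},\qquad Z=\|1_Fg\|\ge1,\qquad f=1_Fg/Z .$$

On $F$ we have $v^2\ge c\varepsilon^{1/3}$, so $\Phi$ changes $y$ there by a factor $1+o(1)$. Let $\nu_g,\nu_f$ be the measures associated with $g,f$, and let $N=\nu_g(S_{d-1})$. Averaging the first inequality of Eq. (9) over the layers from $d/2$ to $d-2$ gives

$$N\le\frac{CZ^2}{L}\,\nu_f\{y<2^{-d/2}\}+\frac2{L^2}.\tag{19}$$

Let $1\le k\le2L$. The set $B^kF\setminus F$ lies in $S_d\cup\dots\cup S_{d+k-1}$, whose mass is bounded by Eq. (9). Moreover $\nu_g(F)\le CZ^2$, so Eq. (8) gives $\nu_g(F)-\nu_g(B^kF)\le CZ/L$. For the symmetric difference we obtain

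$$\nu_g(F\,\triangle\,B^kF)\le CkN+CZ/L .\tag{20}$$

Also $F\,\triangle\,\Phi F\subset S_{d-1}\cup S_d$. Together with Eq. (8), the case $k=1$ yields $Z^2\mathcal E(f)\le C(N+Z/L)$. Thus $f$ satisfies Eq. (10).

By Proposition 2(a), at least half of $f^2\mu$ lies in $\{y\ge\delta\}$ for some fixed $\delta$. Equation (9) then bounds $Z$. Proposition 2(a) and Eq. (19) now give $N=o(1/L)$. By Eq. (20) and the almost invariance of $g$,

$$V^kf=f+o(1)\qquad\text{for even }k\le2L .$$

Choose such a $k\ge L+2K$. The functions $\Pi_Kf$ and $V^k\Pi_Kf$ depend on disjoint digits of $(x,y)$. Their inner product is therefore $\|\psi\|^2$, where $\psi(\beta,s)$ is the average of $\Pi_Kf$ over $x$ and $y$. By Proposition 2(b), $\|f-\psi\|$ is negligible. So is $\|h-\psi\|$, because $V\psi=\psi$.

For fixed $K$, the function $\psi$ lies in a fixed finite-dimensional space of step functions, on which $U$ converges to its equilibrium value as $\varepsilon\to0$. Lemma 1 shows that $f$ has negligible distance from the constants. This contradicts $\|f\|=1$ and $\int_\Omega f\,d\mu=0$. ∎

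By Eq. (6), $|\Delta|\le C\min\{1,\max(v^2,v_1^2)/\varepsilon\}$. On $S_d$ with $d\ge1$ we have $v^2\le C2^{-2d/3}$. Summing Eq. (9) over the layers gives, for $g$ as in Proposition 3,

$$\int|\Delta|\,g^2\,d\mu\le CL\|g\|_\Omega^2+CL^3\mathcal E(g)\le CL^5\mathcal E(g).\tag{21}$$

This bound includes the slow, strongly bent flights.

### B. The steady state

Densities evolve under $\mathcal L=\mathcal A\,e^{\varepsilon\Delta/2T}$, where $\mathcal A=\frac12(V+V^{-1})U$. For a bounded probability density $\varrho_0$, put $\varrho_t=e^{t(\mathcal L-1)}\varrho_0$. This is again a probability density in $L^2$. With $\mathcal E=\mathcal E(\varrho_t)$,

$$\frac12\frac d{dt}\|\varrho_t\|^2=-\frac14\mathcal E+\big\langle\mathcal A^*\varrho_t,\,(e^{\varepsilon\Delta/2T}-1)\varrho_t\big\rangle .$$

Since $\|\mathcal A^*\varrho_t-\varrho_t\|\le\sqrt{\mathcal E}$, the last term is at most

$$\frac\varepsilon{2T}\int\Delta\varrho_t^2\,d\mu+C\varepsilon^2M+C\varepsilon\sqrt{\mathcal EM},\qquad M=\int|\Delta|\varrho_t^2\,d\mu .$$

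Write $\varrho_t=\alpha+g$, where $\alpha\in[0,4/3]$ is its mean on $\Omega$. Since $\mathcal E(1)\le C\varepsilon^2$, we have $\mathcal E(g)\le2\mathcal E+C\varepsilon^2$. The Jacobian identity $\int e^{-\varepsilon\Delta/T}d\mu=1$ gives

$$\int\Delta\,d\mu=\frac\varepsilon{2T}\int\Delta^2\,d\mu+O(\varepsilon^2).\tag{22}$$

From Eq. (21) we obtain $M\le C+CL^5\mathcal E$ and

$$\Big|\int\Delta\varrho_t^2\,d\mu\Big|\le C\varepsilon+CL^{5/2}\sqrt{\mathcal E+\varepsilon^2}+CL^5(\mathcal E+\varepsilon^2).$$

Because $\varepsilon L^5\to0$, Young's inequality now yields

$$\frac12\frac d{dt}\|\varrho_t\|^2\le-\frac18\mathcal E(\varrho_t)+C\varepsilon^2L^5 .\tag{23}$$

By convexity, the time average $\bar\varrho_t$ over $[0,t]$ satisfies $\mathcal E(\bar\varrho_t)\le C\varepsilon^2L^5$ for large $t$. By Eqs. (9) and (18), its deviation from its mean on $\Omega$ has $L^2(S_d)$ norm at most $C\varepsilon L^5(1+d)$.

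For $r<2$, apply Hölder's inequality on each layer, where $\mu(S_d)=2^{-d-1}$, and sum over $d$. Together with normalization, this gives Eq. (3) for $\bar\varrho_t$. Any weak limit $\varrho$ in $L^{3/2}$ is then a probability density satisfying Eq. (3). It is stationary, since $(\mathcal L-1)\bar\varrho_t=(\varrho_t-\varrho_0)/t\to0$ in $L^1$.

Now let $S$ have positive measure and satisfy $B^{\pm1}\Phi S\subset S$. Starting from $\varrho_0=1_S/\mu(S)$ produces a stationary density supported in $S$. Equation (3) forces $\mu(S)\ge1-C\varepsilon L^5$.

The complement satisfies $B^{\pm1}S^c\subset\Phi S^c$. By reversibility, $I\Phi S^c$ is therefore forward invariant too. Its measure is less than $1/2$, so it must be null. Thus $S$ has full measure.

It follows that every stationary density is ergodic and positive almost everywhere. The positive part of the difference of two stationary densities is stationary, which gives uniqueness. Time averages converge by the random ergodic theorem [14].

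Positive powers of $v$ lie in every $L^r(\mu)$ with $r<\infty$, and $\tau\le C/v\in L^{5/2}(\mu)$. By Eq. (3), the moments of $v$ and the mean flight time $\bar\tau=\int\tau\varrho\,d\mu$ are finite. This proves part 1.

### C. Ohm's law

Take $n=\lceil\sqrt L\rceil$. We first show that

$$\|\Delta-\Delta_0\|_{L^3}+\|(P_\varepsilon-P_0)\chi_n\|_{L^3}+\|\tau-\tau_0\|_{L^1}\le Ce^{-c\sqrt L}.\tag{24}$$

Call a state $\zeta$-regular if its equilibrium flight misses every tangency by at least $\zeta$, and if $x,x_1,y$ are at distance at least $\zeta$ from $0$, $1/2$ and $1$. The other states have measure $O(\zeta)$. Within distance $\zeta^C$ of a regular state, and for $\varepsilon\le\zeta^C$, the maps $B^{\pm1}\Phi$ and the functions $\Delta,\tau$ are smooth. Their derivatives in $(z,\varepsilon)$ are bounded by $\zeta^{-C}$.

Since $\mu$ is invariant in equilibrium, for each sign sequence the first $n+1$ states are regular outside a set of measure $Cn\zeta$. Outside this set, switching on the field during the first flight changes the subsequent displacements by at most $\varepsilon\zeta^{-C(n+1)}$.

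With $\zeta=2^{-c\sqrt L}$ and $c$ small, this change is at most $\sqrt\varepsilon$, and the perturbed orbit remains in the smooth neighborhoods. On the exceptional set we use Eq. (6) and $|\chi_n|\le Cn$. Equation (24) follows.

Write $\varrho=1+\varepsilon\varrho^{(1)}$, so that $\|\varrho^{(1)}\|_{L^{3/2}}\le CL^5$. By the definition of $\chi_n$,

$$\Delta=(1-P_\varepsilon)\chi_n+\big[(\Delta-\Delta_0)+H^n\Delta_0+(P_\varepsilon-P_0)\chi_n\big].$$

The bracket has $L^3$ norm $O(e^{-c\sqrt L})$, by Eq. (24) and Sec. V. Stationarity and the Jacobian give

$$\begin{aligned}\varepsilon\int\varrho^{(1)}(1-P_\varepsilon)\chi_n\,d\mu&=\int(P_\varepsilon-1)\chi_n\,d\mu\\&=\int(1-e^{-\varepsilon\Delta/T})\,P_\varepsilon\chi_n\,d\mu\\&=\frac\varepsilon T\int\Delta\,P_\varepsilon\chi_n\,d\mu+O(\varepsilon^2n).\end{aligned}$$

We add Eq. (22), use Eq. (24) again, and absorb powers of $L$ into the exponential. The mean displacement per flight is

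$$\langle\Delta\rangle=\int\Delta\varrho\,d\mu=\frac\varepsilon T\int\Big(\tfrac12\Delta_0^2+\Delta_0P_0\chi\Big)d\mu+O\big(\varepsilon e^{-c\sqrt L}\big).$$

Equations (3) and (24) also give $\bar\tau=\bar\tau_0+O(e^{-c\sqrt L})$. The mean velocity is $\langle\Delta\rangle/\bar\tau$, so comparison with Eq. (17) proves part 2.

### D. Lyapunov exponents

Linearizing a flight shows that $\ln\|d\Phi^{\pm1}\|$ is bounded by the sum, over its two ends, of

$$C\big(1+v^2+|\ln v|+|\ln(1-x)|\big).$$

The same bound holds for the logarithm of the derivative of $\tau$. This function lies in $L^3(\mu)$, while the outgoing and incoming densities are bounded in $L^{3/2}$.

The multiplicative ergodic theorem [14] thus gives three almost surely constant exponents $\Lambda_i$ per collision, with $|\Lambda_i|\le C$. The flow has the exponents $\Lambda_i/\bar\tau$, together with zero in the direction of motion. The Jacobian gives

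$$\sum_i\Lambda_i=-\frac{\varepsilon\langle\Delta\rangle}T .\tag{25}$$

This is the sum rule of Ref. [7]. By part 2, its right side is strictly negative.

To bound $\Lambda_1$ from below, we adapt the entropy argument of Furstenberg and Baxendale [15]. Measure tangent vectors in the coordinates $(\beta,p,\varepsilon y)$. Lift each map to pairs $(z,\xi)$, where $\xi$ is a direction represented by a unit vector. The lift $\hat F$ of a map $F$ has Jacobian $(\det dF)^2/|dF\,\xi|^3$.

Let $a_0$ be $\varrho$ times the uniform density of directions, and put

$$b_k=\hat\Phi a_k,\qquad a_{k+1}=\tfrac12\big(\hat Bb_k+\hat B^{-1}b_k\big).$$

Write $\mathcal S(a)=\int a\ln a\ge0$, with respect to the normalized reference measure. Let $\mathcal J_k$ be the Jensen–Shannon divergence of $\hat Bb_k$ and $\hat B^{-1}b_k$, that is, the mean of their values of $\mathcal S$ minus $\mathcal S(a_{k+1})$. If $F_n$ denotes the composition of $n$ steps, a change of variables gives

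$$\mathcal S(a_n)-\mathcal S(a_0)+\sum_{k<n}\mathcal J_k=\mathbb E\big[3\ln|dF_n\,\xi|-2\ln|\det dF_n|\big].$$

The upper limit of the averages of $\mathcal J_k$ is therefore at most $3\Lambda_1-2\sum_i\Lambda_i$.

Suppose that $\Lambda_1\le o(1)$ along a sequence $\varepsilon\to0$. By Pinsker's inequality, long averages of $a_k$ and $b_k$ then have weak limits $a,b$ with $\hat B^{\pm1}b=a$ and $b=\hat\Phi_0a$. Singularities do not affect these limits, because the $z$-marginals converge to $\mu$ in $L^1$.

Both $a$ and $b$ are invariant under $\hat B^2$, and $dB^2=\operatorname{diag}(1,4,1/4)$. They are therefore concentrated on the three coordinate directions. In the present coordinates, however, the limiting derivative of the flight is

$$\begin{pmatrix}A&\mathbf b\\0&1\end{pmatrix},\qquad\mathbf b=\frac{d(v^{-2})}{dy}\,\frac{\partial(\beta_1,p_1)}{\partial\eta}.$$

The field deflects every flight that is not parallel to $\mathbf e$, so $\mathbf b\ne0$ almost everywhere. By Eq. (7), no coordinate direction is then mapped to a coordinate direction. This contradiction proves $\lambda_1\ge c$.

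Since the sum of the exponents is negative, $c\le|\lambda_4|\le C$. Since it is also $O(\varepsilon^2)$, the first three exponents have a positive sum. Hence

$$D_{KY}=4+\frac{\sum_i\lambda_i}{|\lambda_4|},$$

which completes part 3.

### E. Entropy production

The incoming density is given by $\varrho_{\rm in}(\Phi z)=e^{\varepsilon\Delta/T}\varrho(z)$. By Eq. (3), both densities have finite entropy, and

$$\mathcal S(\varrho_{\rm in})-\mathcal S(\varrho)=\frac{\varepsilon\langle\Delta\rangle}T .$$

Given $\omega_n=\pm1$, the outgoing density is $V^{\pm1}\varrho_{\rm in}$. These two densities have the same entropy as $\varrho_{\rm in}$, and their mean is $\varrho$. The left side is therefore the mutual information between $\omega_n$ and $z_{n+1}$. With Eq. (25), this proves part 4, which is a form of the relative entropy formula in Ref. [15]. ∎

## VII. CONCLUSIONS

We have studied the driven Lorentz gas with baker map collisions under ideal alternation. For weak fields, comparison with Ref. [7] leads to the following conclusions.

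1. The collision rule does thermostat the particle. The steady state exists, has finite mean energy, and governs the time averages of almost every initial state.

2. The sum rule becomes a quantitative law, $\sum_i\lambda_i\sim-D\varepsilon^2/T^2$ with $D>0$. The steady state is chaotic, and Ohm's law holds with the Einstein value of the conductivity.

3. A noninteger Kaplan–Yorke dimension does not make the distribution of the particle fractal. That distribution has a positive density on the four-dimensional phase space, and hence information dimension four, while $D_{KY}<4$. For random maps, dimension formulas concern the measures conditioned on the past signs [16].

4. The heat passed to the disks per collision, divided by the parametric temperature, equals both the phase space contraction and the information that the outgoing state carries about the last sign.

Two limitations remain. The threshold $\varepsilon_0$ comes from a compactness argument and is not explicit, so the theorem need not cover the fields simulated in Refs. [6,7]. Also, independent signs are our definition of infinitely fine alternation. We have not proved that steady states for arcs of finite length exist, or that they converge to the one constructed here.
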